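# Exact Criterion and Regions of Stability for Soliton Trains of Any Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $N$, when the pulses of an $N$-soliton bound state of the nonlinear Schrödinger (NLS) equation can collide. No adiabatic approximation is made. For two neighboring pulses there are only two regimes: (i) a fixed interval separates them for all times and all phases; (ii) they meet for some values of the phases. One matrix inequality decides between the two and gives the distance of closest approach exactly. For a given spectrum the collision-free states fill exactly $N!$ convex regions, in which we find the exact range of every pulse. As an application we construct trains with amplitudes in any prescribed window that stay quasi-equidistant forever, at a spacing independent of $N$. We also solve the corresponding problem for the complex Toda chain (CTC) with any number of sites.

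## I. Introduction

A fiber link that encodes bits by solitons works only as long as every pulse stays in its own time slot. Closely packed pulses interact, and giving them unequal amplitudes is a known way to weaken the interaction [1,2]. One would like to decide from the parameters of a train whether its pulses remain apart at all run lengths, and how far each of them moves.

The propagation is governed by the NLS equation
$$iu_t+\tfrac12u_{xx}+|u|^2u=0. \tag{1}$$
Karpman and Solov'ev [3] described two distant, nearly equal solitons adiabatically. For $N$ solitons their method leads [4] to the CTC with free ends,
$$\frac{d^2q_k}{d\tau^2}=e^{q_{k+1}-q_k}-e^{q_k-q_{k-1}},\qquad \tau=4\nu_0t. \tag{2}$$
Here $2\nu_0$ is the mean amplitude, and the position of the $k$-th pulse is $-\mathrm{Re}\,q_k/(2\nu_0)$ plus a constant.

Gerdjikov, Evstatiev, Kaup, Diankov and Uzunov [5] observed that the train is a bound state when the eigenvalues of the Lax matrix of (2) have equal real parts. They called it quasi-equidistant if $A_k\ll1$, where $A_k$ is the range of the $k$-th distance divided by the initial spacing $r_0$. They computed $A_k$ for $N=2$ and for a symmetric case with $N=3$. Trains with up to eight pulses were studied numerically over finite run lengths.

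The eigenvalues alone cannot settle the question, since the pulses of a bound state may collide. Later work classified the asymptotic regimes of the CTC and noted its singular solutions [6], and extended the model to other equations [7]. Blow-up criteria are known for its real indefinite reductions [8]. For (1) itself the two-soliton separation follows from the exact solution [1,9]. The manifold of $N$-solitons is orbitally stable [10], but this does not control the distances between the pulses. We know of no earlier collision criterion for bound states with general $N$, either for (1) or for (2).

Our main results are the following.

(i) We give a necessary and sufficient condition for two neighboring pulses of an NLS bound state to be free of collisions, together with their exact closest approach (Theorem 1).

(ii) We describe the regions of stability and the exact range of each pulse (Theorem 2).

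(iii) We construct trains of any length that are quasi-equidistant for all times. For narrow amplitude windows their spacing is optimal up to an additive constant (Theorem 3).

(iv) We obtain the criterion and the exact ranges for the CTC with any $N$ (Theorem 4). Already for $N=3$ this reveals a threshold that is absent from [5].

Several tools are borrowed. Locating solitons through the eigenvalues of a matrix follows Ruijsenaars and Schneider [11]; see [12] for recent definitions of position in the KdV case. The exchange transformation of Sec. II B is the principal pivot transform, which corresponds to flipping poles in a Riemann–Hilbert problem [13]. The winding numbers of Sec. III are the order map of the theory of amoebas [14]. Avoiding resonances by a Diophantine sequence is familiar from localization theory [15].

## II. Regimes of the NLS Bound States

We need four facts. Inequalities between matrices refer to positive definiteness.

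**S1)** Let $\nu_1,\dots,\nu_N$ be distinct positive numbers, let $c_j>0$, and put $f_j(x)=\sqrt{c_j}\,e^{\nu_jx}$ and
$$M_{jl}(x)=\frac{f_jf_l}{\nu_j+\nu_l}=\int_{-\infty}^xf_jf_l\,dx'.$$
The reflectionless solutions of (1) with simple Zakharov–Shabat eigenvalues $i\nu_j$ are [16]
$$u=2f^T(1+ZM\bar ZM)^{-1}Zf,\qquad Z=\mathrm{diag}(z_j),\quad z_j=e^{i(2\nu_j^2t+\delta_j)}. \tag{3}$$
We call them bound states. The matrix $M$ is positive and strictly increasing in $x$. It tends to $0$ as $x\to-\infty$, and $M^{-1}\to0$ as $x\to+\infty$.

**S2)** The complex symmetric matrix $\Omega=M^{1/2}ZM^{1/2}$ has a Takagi factorization [17]
$$\Omega=\sum_ks_kv_kv_k^T,\qquad s_1\ge\dots\ge s_N>0,$$
with orthonormal $v_k$. On $\mathbb C^N=\mathbb R^{2N}$ consider the real quadratic form
$$Q_{x,Z}(w)=w^*Mw-\mathrm{Re}\sum_jz_j\bar w_j^2 .$$
We have $M^{-1/2}ZM^{-1/2}=\sum s_k^{-1}v_kv_k^T$. The substitution $w=M^{-1/2}\sum(a_k+ib_k)v_k$ therefore gives
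$$Q_{x,Z}=\sum_k\left[(1-s_k^{-1})a_k^2+(1+s_k^{-1})b_k^2\right]. \tag{4}$$
Thus $\pm1/s_k$ are the eigenvalues of the $x$-independent form $\mathrm{Re}\sum z_j\bar w_j^2$ relative to $w^*Mw$. By the min-max principle each $s_k$ increases strictly with $x$, from $0$ to $\infty$.

We define the **position** $\xi_k(Z)$ of the $k$-th pulse as the point where $s_k=1$. The positions are continuous in $Z$, and $\xi_1\le\dots\le\xi_N$.

**S3)** These are the positions of pulses whose sum is exactly $u$. Indeed, with $h=M^{-1/2}f$, formula (3) becomes
$$u=2h^T(1+\Omega\bar\Omega)^{-1}\Omega h=\sum_ku_k,\qquad u_k=\frac{2s_k}{1+s_k^2}(h^Tv_k)^2.$$
The eigenvalue problem in S2) is symmetric and analytic in $x$, so it has analytic branches of eigenvalues and eigenvectors [17]. Since $M_x=ff^T$, first order perturbation theory gives $\partial_x\ln s_k=|h^Tv_k|^2$ outside a discrete set of $x$. Hence
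$$|u_k|=(\partial_x\ln s_k)\,\mathrm{sech}(\ln s_k).$$
Each $u_k$ has area $\pi$, like a single soliton, and $\xi_k$ divides this area in half. For $N=1$ we have $\ln s_1=2\nu_1(x-\xi_1)$.

**S4)** The positions do not change if $Z$ is conjugated or multiplied by a common phase. Suppose the numbers $\nu_j^2-\nu_N^2$, $j<N$, are rationally independent, as they are for almost every spectrum. By Kronecker's theorem $Z(t)$ is then dense in the torus $|z_j|=1$, up to a common phase. In this case all maxima and minima over $Z$ below are suprema and infima over $t$ for each single solution. For the remaining spectra they are bounds valid for all $t$, attained for suitable initial phases.

### A. The criterion

For $S\subset\{1,\dots,N\}$ let $\Sigma_S$ be the diagonal matrix with entries $-1$ on $S$ and $+1$ on its complement $S'$. Define
$$G_S=\{x:\ \Sigma_S-M(x)\Sigma_SM(x)>0\}. \tag{5}$$

At $Z=\Sigma_S$ the matrix $\Omega$ is real symmetric and has $|S|$ negative eigenvalues. The $s_k$ are the moduli of its eigenvalues. Multiplying on both sides by $M^{\pm1/2}$ gives the congruences
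$$M+\Sigma_S\simeq1+\Omega^{-1},\qquad M^{-1}\pm\Sigma_S\simeq1\pm\Omega,\qquad \Sigma_S-M\Sigma_SM\simeq\Omega^{-1}-\Omega. \tag{6}$$
So $x\in G_S$ if and only if the spectrum of $\Omega$ lies in $(-\infty,-1)\cup(0,1)$. Equivalently, $M+\Sigma_S>0$ and $M^{-1}-\Sigma_S>0$. Both conditions are monotone in $x$. Therefore $G_S$ is the possibly empty interval $x_S^-<x<x_S^+$, where
$$x_S^-=\inf\{x:M+\Sigma_S>0\},\qquad x_S^+=\sup\{x:M^{-1}-\Sigma_S>0\}.$$

**Theorem 1.** *For each $k=1,\dots,N-1$ exactly one of the following regimes occurs.*

**D1)** *Permanent gap. There is a set $S$ with $|S|=k$ and $G_S\ne\emptyset$. This set is unique, and*
$$\max_Z\xi_k=x_S^-,\qquad\min_Z\xi_{k+1}=x_S^+.$$
*Both extrema are attained at $Z=\Sigma_S$. In particular $\min_Z(\xi_{k+1}-\xi_k)$ equals the length of $G_S$.*

**D2)** *Collision. We have $\xi_k(Z)=\xi_{k+1}(Z)$ for some $Z$.*

*Proof.* **Step 1. Bounds for all phases.** We claim that for every $Z$ and every $S$ with $|S|=k$,
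$$\xi_k(Z)\le x_S^-,\qquad\xi_{k+1}(Z)\ge x_S^+. \tag{7}$$
Let $x>x_S^-$, so that $M>-\Sigma_S$. For $w\ne0$,
$$Q_{x,Z}(w)>\sum_{j\in S}\left(|w_j|^2-\mathrm{Re}\,z_j\bar w_j^2\right)-\sum_{j\in S'}\left(|w_j|^2+\mathrm{Re}\,z_j\bar w_j^2\right).$$
The first sum is nonnegative. The second vanishes if $w_j\in iz_j^{1/2}\mathbb R$ for all $j\in S'$. So $Q_{x,Z}$ is positive on a real subspace of dimension $N+k$. By (4), $s_k>1$, that is, $\xi_k<x$.

For the second inequality, apply the same argument to $(M^{-1},\bar Z,S')$. This replaces $\Omega$ by $\Omega^{-1}$ and gives $s_{k+1}<1$ for $x<x_S^+$.

Thus a nonempty $G_S$ with $|S|=k$ excludes D2). From now on assume that D2) fails, and put
$$x(Z)=\tfrac12\left(\xi_k(Z)+\xi_{k+1}(Z)\right).$$
At $x(Z)$ exactly $k$ singular values exceed $1$, and none equals $1$.

**Step 2. Real phases.** For $Z=\Sigma_T$ let $n_-(T,x)$ and $n_+(T,x)$ count the eigenvalues of $\Omega$ below $-1$ and above $1$. By (6), $n_\mp(T,x)$ is the number of negative eigenvalues of $M^{-1}\pm\Sigma_T$. Both counts are therefore nondecreasing in $x$.

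Let $j\notin T$ and $T_1=T\cup\{j\}$. Passing from $T$ to $T_1$ subtracts a nonnegative matrix of rank one from $\Sigma_T$. At fixed $x$ this raises $n_-$ by $0$ or $1$ and lowers $n_+$ by $0$ or $1$.

Write $n_\pm(T)=n_\pm(T,x(\Sigma_T))$, so that $n_-(T)+n_+(T)=k$. If $x(\Sigma_{T_1})\ge x(\Sigma_T)$, then
$$n_-(T_1)\ge n_-(T),\qquad n_+(T_1)\ge n_+(T)-1.$$
If $x(\Sigma_{T_1})\le x(\Sigma_T)$, then
$$n_-(T_1)\le n_-(T)+1,\qquad n_+(T_1)\le n_+(T).$$
In either case
$$n_-(T_1)-n_-(T)\in\{0,1\}. \tag{8}$$

**Step 3. The increment (8) depends only on $j$.** By (4), the form $Q_{x(Z),Z}$ is nondegenerate. Its negative spectral subspace $E(Z)\subset\mathbb R^{2N}$ has dimension $N-k$ and depends continuously on $Z$. Complex conjugation $C$ maps $E(Z)$ onto $E(\bar Z)$, because $M$ is real and $x(\bar Z)=x(Z)$.

At $Z=\Sigma_T$ and for real vectors $a,b$,
$$Q(a+ib)=a^T(M-\Sigma_T)a+b^T(M+\Sigma_T)b.$$
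By (6), the matrix $M+\Sigma_T$ has one negative eigenvalue for each eigenvalue of $\Omega$ in $(-1,0)$. There are $|T|-n_-(T)$ of these. So $C$ acts on $E(\Sigma_T)$ with determinant
$$d(T)=(-1)^{|T|-n_-(T)}.$$

Now let $z_j$ run around the unit circle while the other phases keep their values in $\Sigma_T$. Carry an orientation of $E$ along the upper half circle, from $\Sigma_T$ to $\Sigma_{T_1}$. Its image under $C$ is a continuous orientation along the lower half circle. At the two ends these orientations differ by the signs $d(T)$ and $d(T_1)$. Hence $E$ is orientable over the circle if and only if $d(T)=d(T_1)$, that is, if and only if the increment (8) equals $1$.

For a fixed $j$ all these circles are homotopic in the torus. Orientability over them, and hence the increment, does not depend on $T$.

**Step 4. The set $S$.** Let $S$ consist of those $j$ whose increment is $1$. Since $n_-(\emptyset)=0$, we have
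$$n_-(T)=|T\cap S|\quad\text{for all }T. \tag{9}$$
For $T=\{1,\dots,N\}$ the matrix $\Omega$ is negative, so $n_-(T)=k$. Thus $|S|=k$.

For $T=S$ we get $n_-=k$ and $n_+=0$. These counts are constant on the interval $\xi_k(\Sigma_S)<x<\xi_{k+1}(\Sigma_S)$, where $\pm1$ are not eigenvalues. There the spectrum of $\Omega$ lies in $(-\infty,-1)\cup(0,1)$, so the interval is contained in $G_S$. By (7) it equals $G_S$. This proves the formulas in D1).

Finally, let $|T|=k$ and $G_T\ne\emptyset$. On $G_T$ we have $n_-(T,x)=k$. By (7), $G_T$ lies between $\xi_k(\Sigma_T)$ and $\xi_{k+1}(\Sigma_T)$, so $n_-(T)=k$. Then (9) forces $T=S$. ∎

The set $S$ can be found without a search. For $x\in G_S$, evaluate the form (5) on $p=(1+M)^{-1}e_j$. Since $p+Mp=e_j$, this gives
$$0<(p-Mp)^T\Sigma_S(p+Mp)=(\Sigma_S)_{jj}(2p_j-1).$$
Hence
$$S=\left\{j:\ \left[(1+M(x))^{-1}\right]_{jj}<\tfrac12\right\}\qquad\text{for }x\in G_S. \tag{10}$$
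Each of these diagonal entries decreases strictly from $1$ to $0$ as $x$ grows. The only candidate for $S$ consists of the first $k$ indices whose entries pass $1/2$.

### B. The regions of stability

We first put (5) into an explicit form. Let $P=Mp$ with $p$ real, and exchange $p$ and $P$ on $S$:
$$\tilde p=(P_S,p_{S'}),\qquad\tilde P=(-p_S,P_{S'}).$$
Then $\tilde P=M^S\tilde p$, with the symmetric matrix
$$M^S=\begin{pmatrix}-M_{SS}^{-1}&M_{SS}^{-1}M_{SS'}\\ M_{S'S}M_{SS}^{-1}&M_{S'S'}-M_{S'S}M_{SS}^{-1}M_{SS'}\end{pmatrix}=\begin{pmatrix}-B_1&Y\\Y^T&B_2\end{pmatrix},$$
where $B_1,B_2>0$. Since $|\tilde p|^2-|\tilde P|^2=p^T(\Sigma_S-M\Sigma_SM)p$, we obtain
$$x\in G_S\iff\|M^S(x)\|<1. \tag{11}$$

Put $g=(0,f_{S'})-M^S(f_S,0)$, so that $f^Tp=g^T\tilde p$. Let $\tilde\nu_j=(\Sigma_S)_{jj}\nu_j$. The identity $2\sum\nu_jp_jP_j=(f^Tp)^2$ becomes $2\sum\tilde\nu_j\tilde p_j\tilde P_j=(g^T\tilde p)^2$. Hence
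$$M^S_{jl}=\frac{g_jg_l}{\tilde\nu_j+\tilde\nu_l},\qquad g_j^2=2\nu_jm_j,\qquad m_j=|M^S_{jj}|=\frac{W_{S\triangle\{j\}}}{W_S}. \tag{12}$$
Here $\triangle$ is the symmetric difference, and Cauchy's determinant formula gives
$$W_S=\det M_{SS}=\prod_{j\in S}\frac{c_je^{2\nu_jx}}{2\nu_j}\prod_{\substack{j<l\\ j,l\in S}}\beta_{jl}^2,\qquad\beta_{jl}=\frac{|\nu_j-\nu_l|}{\nu_j+\nu_l}.$$

It is convenient to replace the $c_k$ by reference positions $X_k$:
$$c_k=2\nu_ke^{-2\nu_kX_k}\prod_{j<k}\beta_{jk}^{-2}. \tag{13}$$
For $S=\{1,\dots,k\}$ this gives
$$m_l=e^{-2\nu_l(x-X_l)}\prod_{l<j\le k}\beta_{jl}^{-2}\quad(l\le k),\qquad m_l=e^{-2\nu_l(X_l-x)}\prod_{k<j<l}\beta_{jl}^{-2}\quad(l>k). \tag{14}$$

Call a bound state *collision-free* if D1) holds for every $k$.

**Theorem 2.** *Fix $\nu_1,\dots,\nu_N$. In the coordinates $(\ln c_1,\dots,\ln c_N)$, the collision-free bound states form a disjoint union of $N!$ nonempty open convex sets $\mathcal R_\pi$, one for each permutation $\pi$. The set $\mathcal R_\pi$ is given by*
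$$G_{S_k}\neq\emptyset\quad(k=1,\dots,N-1),\qquad S_k=\{\pi(1),\dots,\pi(k)\}.$$
*In $\mathcal R_\pi$ the range of $\xi_k$ over all phases is exactly the interval*
$$I_k=\left[x^+_{S_{k-1}},\,x^-_{S_k}\right],\qquad k=1,\dots,N.$$
*In particular $A_k\le(|I_k|+|I_{k+1}|)/r_0$.*

*Proof.* For a collision-free state let $S_k$ be the sets of Theorem 1. By (7), $G_{S_k}$ lies to the left of $G_{S_{k+1}}$. Then (10) gives $S_k\subset S_{k+1}$. So these sets define a unique permutation.

The ends of $I_k$ are given by Theorem 1. For the two outermost ends use (7) with $k=0$ and $k=N$, where equality holds at $Z=1$. The whole interval is covered because the torus is connected.

By (12), $\|M^S\|=\|DKD\|$, where $K$ is a fixed matrix and $D=\mathrm{diag}(|g_j|)$. Each $\ln|g_j|$ is an affine function of $x$ and the $\ln c_l$. If $\ln D$ runs along a complex line with real base point and real direction, $\|DKD\|$ depends only on the real part of the parameter. By the three lines theorem, $\ln\|DKD\|$ is therefore convex in $\ln D$.

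So (11) defines an open convex set in the variables $(x,\ln c_l)$. Its projection along $x$ is open and convex, and $\mathcal R_\pi$ is an intersection of $N-1$ such projections.

To see that $\mathcal R_\pi$ is nonempty, relabel so that $\pi$ is the identity and let all $X_{k+1}-X_k\to\infty$. By (12) and (14), $M^{S_k}\to0$ at $x=(X_k+X_{k+1})/2$. ∎

### C. Long trains

Fix a window $0<\nu_-<\nu_+$ and put $\Delta=\nu_+-\nu_-$. We use a saw-like sequence of amplitudes that never repeats:
$$\nu_j=\nu_-+\Delta\{j\gamma\},\qquad\gamma=\tfrac12(\sqrt5-1), \tag{15}$$
where $\{\cdot\}$ is the fractional part.

**Theorem 3.** *(a) Take (15) and (13), with any $N$ and any $X_k$ such that $X_{k+1}-X_k\ge r_0$. Suppose that*
$$\theta=\frac{12e\,\nu_+}{\Delta}\,e^{-\nu_-r_0}\le\frac12 .$$
*Then the train is collision-free, and for all $k$, all $t$ and all initial phases,*
$$|\xi_k-X_k|\le\theta^2/\nu_- .$$

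*(b) There are absolute constants $\theta_0,C>0$ such that, if also $\theta\le\theta_0$, then*
$$\left|u(x,t)-2\nu_kz_k(t)\,\mathrm{sech}\,\big(2\nu_k(x-X_k)\big)\right|\le C\nu_+\theta$$
*for all $t$, whenever $X_k$ is a reference position nearest to $x$.*

*(c) Conversely, take any collision-free bound state with $\nu_j\in[\nu_-,\nu_+]$. Label it so that $\pi$ is the identity, and define $X_k$ by (13). Then $X_k\in I_k$ and*
$$X_{k+1}-X_k>\nu_+^{-1}\ln(2\nu_-/\Delta).$$

*Proof.* **(a)** Put $b=\Delta/(12e\nu_+)$, so that $e^{-\nu_-r_0}=b\theta$. Let $n\ge1$ and let $m$ be the integer nearest to $n\gamma$. Then
$$|m-n\gamma|\,(m+n/\gamma)=|m^2+mn-n^2|\ge1,\qquad m+n/\gamma<3n.$$
Hence
$$|\nu_j-\nu_l|\ge\frac{\Delta}{3|j-l|},\qquad\beta_{jl}\ge\frac{2eb}{|j-l|}.$$

Among $n+1$ consecutive indices the values $\nu_j$ are thus at least $\Delta/(3n)$ apart. Let $l$ be one of these indices, with $n_1$ of the other values below $\nu_l$ and $n_2=n-n_1$ above. The product over the other $n$ indices satisfies
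$$\prod_{j}\beta_{jl}\ge\left(\frac{2eb}{n}\right)^nn_1!\,n_2!\ge\left(\frac{eb}{n}\right)^nn!\ge b^n.$$
For $S=\{1,\dots,k\}$ and $X_k\le x\le X_{k+1}$, formula (14) now gives
$$m_{k-n}\le e^{-2\nu_-(x-X_k)}\theta^{2n},\qquad m_{k+1+n}\le e^{-2\nu_-(X_{k+1}-x)}\theta^{2n}\qquad(n\ge0). \tag{16}$$

Let $d$ be the distance from $x$ to the nearer of $X_k$ and $X_{k+1}$. Bounding norms by traces, we get
$$\|B_1\|,\ \|B_2\|\le\frac{e^{-2\nu_-d}}{1-\theta^2}.$$
For $j\le k<l$ and $n=l-j$, formulas (12) and (16) give
$$Y_{jl}^2\le\frac{m_jm_l}{\beta_{jl}^2}\le\frac{n^2\theta^{2n}}{4e^2}.$$
At most $n$ pairs have $l-j=n$. Since $\theta^2\le1/4$,
$$\|Y\|^2\le\frac1{4e^2}\sum_{n\ge1}n^3\theta^{2n}=\frac{\theta^2(1+4\theta^2+\theta^4)}{4e^2(1-\theta^2)^4}\le\frac{\theta^2}4.$$

Taking Schur complements shows that $1\pm M^S>0$ whenever $\|B_i\|+\|Y\|^2<1$ for $i=1,2$. This holds for $d\ge\theta^2/\nu_-$, because
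$$e^{-2\theta^2}<(1-\theta^2)(1-\theta^2/4)\qquad\text{for }0<\theta\le\tfrac12.$$
Points with such $d$ exist, since $\nu_-r_0>1$. By (11),
$$\left[X_k+\theta^2/\nu_-,\ X_{k+1}-\theta^2/\nu_-\right]\subset G_S.$$
The cases $k=0$ and $k=N$ are the same, with a single block and a half-line. Now (7) proves (a).

**(b)** Formula (3) says that $u=2f^Tp$, where
$$\bar Zp+Mw=f,\qquad Zw=Mp.$$
Put $\tilde w=((Mw-f)_S,w_{S'})$. Then $M^S\tilde w=(-w_S,(Mw-f)_{S'})+g$. Comparing components on $S$ and on $S'$ gives
$$\bar Z\tilde p+M^S\tilde w=g,\qquad Z\tilde w=M^S\tilde p.$$
Thus $u=2g^T\tilde p$, where $(1+ZM^S\bar ZM^S)\tilde p=Zg$.

Let $X_k$ be nearest to $x$, with $x\ge X_k$, and take $S=\{1,\dots,k\}$. Then $m_k=e^{-2\nu_k(x-X_k)}\le1$, and (16) gives
$$\sum_{l<k}m_l=O(\theta^2),\qquad\sum_{l>k}m_l=O(\theta).$$
All implied constants are absolute. The entries of $B_1$ are bounded by $\sqrt{m_jm_l}$, and $\|Y\|\le\theta/2$. It follows that
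$$M^S=-m_ke_ke_k^T+O(\theta),\qquad|g|^2=O(\nu_+),\qquad|g-g_ke_k|^2=O(\nu_+\theta).$$
For small $\theta$ the inverse of $1+ZM^S\bar ZM^S$ differs by $O(\theta)$ in norm from the diagonal matrix $(1+m_k^2e_ke_k^T)^{-1}$. Hence
$$u=\frac{4\nu_km_k}{1+m_k^2}\,z_k+O(\nu_+\theta),$$
which is the assertion. For $x\le X_k$ take $S=\{1,\dots,k-1\}$ instead.

**(c)** For $x\in G_{S_k}$ all entries of $M^{S_k}$ have modulus less than $1$. The conditions $m_k<1$ and $m_{k+1}<1$ give $G_{S_k}\subset(X_k,X_{k+1})$, where $X_0=-\infty$ and $X_{N+1}=\infty$. Hence $X_k\in I_k$. Moreover,
$$1>Y_{k,k+1}^2=\frac{4\nu_k\nu_{k+1}m_km_{k+1}}{(\nu_k-\nu_{k+1})^2}\ge\frac{4\nu_-^2}{\Delta^2}\,e^{-2\nu_+(X_{k+1}-X_k)}.\qquad∎$$

The sufficient spacing in (a) is $\nu_-^{-1}\ln(24e\nu_+/\Delta)$. As the window shrinks to a point $\nu_0$, this and the necessary spacing in (c) both diverge, while their difference tends to $\nu_0^{-1}\ln(12e)$. Up to this constant, an arbitrarily long train needs no more room per pulse than a pair does. The gaps $X_{k+1}-X_k$ may be unequal, so every bit pattern is covered.

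The constants are not optimized. For the window $0.85\le2\nu\le1.30$ used in [5] and equal spacing $r_0=14$, we have $\theta<1/4$. Then $A_k<0.05$ for all $N$ and all times. The finite runs in [5] used the smaller spacing $8$, which this particular estimate does not reach.

## III. Comparison Between CTC and NLS

The CTC obeys a criterion of the same kind. It can be read off from the initial Lax matrix $L_0$, and hence from the launch parameters of [5].

Let $L_0$ have simple eigenvalues $i\eta_j$ with $\eta_j$ real. Let $r_1,\dots,r_N$ be the first components of its normalized eigenvectors. The solution of (2) is [6]
$$q_k=q_1(0)+\ln\frac{\mathcal A_k}{\mathcal A_{k-1}},\qquad\mathcal A_k=\sum_{|T|=k}\ \prod_{j\in T}r_j^2e^{-2i\eta_j\tau}\prod_{\substack{j<l\\j,l\in T}}(2i\eta_j-2i\eta_l)^2.$$

In this section $z_j=(r_j/|r_j|)^2e^{-2i\eta_j\tau}$. The remarks in S4) apply, with the frequencies $\eta_j-\eta_N$. Let $O$ be the real orthogonal matrix obtained by applying the Gram–Schmidt process to the columns of the matrix $(|r_j|\eta_j^{m-1})_{j,m=1}^N$.

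By the Cauchy–Binet formula, $\mathcal A_k$ is a nonzero constant times $D_k(Z)$, the leading $k\times k$ minor of the unitary matrix $U=O^TZO$. The CTC positions, which we denote by $\chi_k$, are therefore
$$\chi_k(Z)=\chi_k(1)+\frac1{2\nu_0}\ln\left|\frac{D_{k-1}}{D_k}\right|,\qquad D_0=|D_N|=1. \tag{17}$$

For in-phase pulses launched at rest, $L_0=iJ$ with $J$ a real Jacobi matrix. Then $Z=1$ at $\tau=0$. The rows of $O$ are the normalized eigenvectors of $J$, up to the signs of their components.

**Theorem 4.** *Fix $1\le k\le N-1$ and put*
$$\rho_j=\sum_{m\le k}O_{jm}^2,\qquad S=\{j:\rho_j>\tfrac12\},\qquad H=-O^T\Sigma_SO=\begin{pmatrix}H_1&*\\ *&-H_2\end{pmatrix},$$
*where $H_1$ is $k\times k$. Then $D_k$ has no zero on the torus if and only if $|S|=k$ and $H_1>0$.*

*If this holds for every $k$, then for each $k$*
$$\max_Z\chi_k=\chi_k(1)+\frac{\ln(H_1^{-1})_{kk}}{2\nu_0},\qquad\min_Z\chi_{k+1}=\chi_{k+1}(1)-\frac{\ln(H_2^{-1})_{11}}{2\nu_0}, \tag{18}$$
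*both attained at $Z=\Sigma_S$. Also $\min\chi_1=\chi_1(1)$ and $\max\chi_N=\chi_N(1)$.*

*If it fails for some $k$ and the frequencies are rationally independent, then some distance $\chi_{m+1}-\chi_m$ is unbounded below in $\tau$. This is how a collision appears in the CTC.*

*Proof.* **Necessity.** The polynomial $D_k$ is affine in each $z_j$ and homogeneous of degree $k$. Suppose it has no zero on the torus. Its winding number in $z_j$ is then $0$ or $1$, independently of the other variables, and these $N$ numbers add up to $k$.

With the other variables equal to $1$ we have $D_k=1+(z_j-1)\rho_j$. So the winding number is $1$ exactly for $j\in S$, and $|S|=k$.

Now put $z_j=1$ on $S$ and $z_j=\zeta$ on $S'$. Then
$$D_k=\det\left(\frac{1+\zeta}2+\frac{1-\zeta}2H_1\right).$$
This polynomial has winding number $0$ on $|\zeta|=1$, so it has no zero in the unit disk. Letting $\zeta$ run over $[-1,1)$ shows that $H_1>0$.

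**Sufficiency.** We have $H^{-1}=H$, and $H$ has exactly $k$ positive eigenvalues. If $H_1>0$, the Schur complement of $H_1$ is negative, and its inverse is $-H_2$. So $H_2>0$. Likewise the Schur complement of $-H_2$ equals $H_1^{-1}$.

Let $v\in\mathbb C^k$ and write $U(v,0)=(a,a')$. Since $U$ is unitary and commutes with $H$,
$$v^*H_1v=(a,a')^*H(a,a')\le a^*H_1^{-1}a,$$
where the inequality follows by maximizing over $a'$. Thus $a=0$ forces $v=0$, and $D_k\ne0$.

**The extrema.** Choose $v$ so that $a=e_k$. Then $v_k=D_{k-1}/D_k$ by Cramer's rule. The Cauchy–Schwarz inequality gives
$$|v_k|^2\le(H_1^{-1})_{kk}\,v^*H_1v\le\left[(H_1^{-1})_{kk}\right]^2,$$
with equality for $U=-H$. This proves the first formula in (18).

Complementary principal minors of a unitary matrix have equal moduli. The same argument for the lower block therefore gives $|D_{k+1}/D_k|\le(H_2^{-1})_{11}$, again with equality for $U=-H$. The statements on $\chi_1$ and $\chi_N$ follow from $|D_k|\le1$.

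**Failure.** In this case $\inf_\tau|D_k|=0$. Suppose all distances were bounded below. By (17), the second differences of $\ln|D_m|$ in $m$ would be bounded above. Since $\ln|D_0|=\ln|D_N|=0$, all $\ln|D_m|$ would then be bounded below, a contradiction. ∎

We apply this to equidistant in-phase trains launched at rest. As in [5], $J$ has diagonal entries $(\nu_{k,0}-\nu_0)/2$, where $2\nu_{k,0}$ are the launch amplitudes. Its off-diagonal entries are $\epsilon_0=\nu_0e^{-\nu_0r_0}$.

**$N=2$.** Put $y=|\nu_{2,0}-\nu_{1,0}|/(4\epsilon_0)$. For $y>0$ we find $H_1=H_2=y/\sqrt{1+y^2}$. By (18) the closest approach is
$$r_0+\frac1{2\nu_0}\ln\frac{y^2}{1+y^2},$$
which is the formula of [5]. The exact NLS counterpart, from Theorem 1, is the length of the nonempty one of the intervals
$$\{x:\ |\det M-1|<\pm(M_{11}-M_{22})\}.$$

**$N=3$.** Let $\nu_{k,0}$ increase in equal steps $\Delta\nu_0$, and put
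$$y=\frac{\Delta\nu_0}{2\sqrt2\,\epsilon_0},\qquad\kappa=\frac{y}{\sqrt{1+y^2}}.$$
The squared first components of the eigenvectors are
$$\tfrac14(1+\kappa)^2,\qquad\tfrac12(1-\kappa^2),\qquad\tfrac14(1-\kappa)^2,$$
and the squared last components are the same three numbers. The criterion holds if and only if one of them exceeds $1/2$, that is,
$$y>\sqrt{\tfrac12(\sqrt2-1)}\approx0.455. \tag{19}$$

In [5] this train was found to be regular for every $y>0$. Below the threshold (19) that regularity rests on the exact resonance $\eta_1+\eta_3=2\eta_2$. Indeed, all three weights remain below $1/2$ when the middle amplitude is changed slightly. The ratio $(\eta_3-\eta_2)/(\eta_2-\eta_1)$ is a nonconstant analytic function of that amplitude. So all but countably many small changes make the ratio irrational and lead to a collision.

**$N>3$.** Theorem 4 needs only the eigenvectors of $J$. For example, if the train is mirror symmetric, every eigenvector is even or odd. Then $\rho_j\le1/2$ for all $j$ when $k\le N/2$, and the criterion fails at every spacing. This includes all in-phase trains with an odd number of alternating amplitudes.

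## IV. Conclusions

For NLS bound states with any number of solitons, the inequality $\Sigma_S>M\Sigma_SM$ decides whether neighboring pulses can collide. Pulses that avoid each other for all phases are necessarily separated by a fixed interval. The collision-free states form $N!$ convex regions, and in each region the range of every pulse is known exactly. These regions contain arbitrarily long trains with bounded amplitudes that stay quasi-equidistant for all times. For the CTC, Theorem 4 extends the criterion and the closest-approach formula from the few-soliton cases of [5] to all $N$.

The NLS results concern exact $N$-soliton solutions of the unperturbed equation with simple spectrum. A launched sum of sech pulses also carries radiation. We have treated such data only within the CTC, whose accuracy as a model of (1) is not estimated here.
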